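\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\begin{document}

\title[A short proof for the orthogonality graph]{A Short Proof of the Ihringer--Tanaka Theorem on the Orthogonality Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Ihringer and Tanaka for the independence number of the orthogonality graph in dimension $2^k$.
An orthogonal pair is read off from one coefficient of a polynomial that vanishes to high order at $1$ and $-1$.
The same argument proves Frankl's theorem for dimension $4p^k$, where $p$ is an odd prime.
\end{abstract}

\maketitle

\section{Introduction}

Joining two vectors of $\{-1,1\}^n$ whenever they differ in exactly $n/2$ coordinates gives the \textit{orthogonality graph} $\Omega_n$.
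Its colourings govern the classical cost of simulating certain measurements on entangled qubits \cite{BCT,Galliard}.
For $n$ divisible by $4$, its independence number $\alpha(\Omega_n)$ is conjectured (see \cite{IT,Newman}) to equal
\begin{equation*}
	a_n:=4\sum_{i=0}^{n/4-1}\binom{n-1}{i},
\end{equation*}
the size of an example due to Frankl \cite{Frankl} and Galliard \cite{Galliard}.
Frankl \cite{Frankl} proved this when $n/4$ is a power of an odd prime, and de Klerk and Pasechnik \cite{KP} when $n=16$.
Ihringer and Tanaka \cite{IT} settled all $n=2^k$, $k\geqslant 2$, which answered a question of Galliard.
We prove all these cases at once.

\begin{thm}
Let $n=4q$, where $q=p^{\ell}$ for a prime $p$ and an integer $\ell\geqslant 0$.
Then $\alpha(\Omega_n)=a_n$.
In particular, this holds for $n=2^k$ with $k\geqslant 2$.
\end{thm}

The proof in \cite{IT} splits an independent set into four parts and forms a matrix of binomial coefficients on each.
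This matrix is invertible by Lucas' theorem, and its rank is bounded using Krawtchouk polynomials and the Bose--Mesner algebra.
A shorter route follows from Huang, Klurman and Pohoata \cite[Section 3]{HKP}, who bound binary codes with no distance divisible by a given power of $2$ (they note that Ellenberg found this independently).
After a coordinate is deleted, their bound yields the case $n=2^k$.
It rests on Lucas' theorem and the Croot--Lev--Pach rank lemma \cite{CLP}.

Both arguments construct a polynomial that separates $0$ from the permitted distances, determine its values modulo $2$, and estimate the rank of the resulting matrix.
The proof below needs none of these steps, and no splitting by parity.
It uses that a homogeneous linear system with more unknowns than equations has a nonzero solution, and that $(1-u)^q\equiv 1-u^q\pmod p$.

The ingredients have precedents.
The deletion of a coordinate is Frankl's, and finding an auxiliary polynomial by counting unknowns goes back to Thue and Siegel.
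Our linear equations describe null designs \cite{FP,GLL}, so the count is dual to the one in the rank arguments.
Choosing a coefficient prime to $p$ in an integer dependence is standard (cf.~\cite{BFKS}), and the congruence is the one behind Olson's zero-sum theorem \cite{Olson}.
See also \cite{AKKR} for a recent treatment of the Frankl--Wilson theorem by a polynomial method over formal power series.

\section{Proof of the Theorem}

Regard the vertices as subsets of $[n]=\{1,\dots,n\}$, so that $A$ and $B$ are adjacent when $|A\triangle B|=2q$.
Put $m=4q-1$ and $N=\sum_{i<q}\binom{m}{i}$, so that $a_n=4N$.

For the lower bound, take the known example: the $4N$ sets that contain fewer than $q$ elements of $[m]$ or miss fewer than $q$ elements of $[m]$.
Two sets of the same kind are at distance at most $2q-1$, and two of different kinds are at distance at least $2q+1$.

For the upper bound, suppose that more than $4N$ vertices are given.
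More than $2N$ of them agree on whether they contain $n$.
Deleting $n$ from these preserves their distances and leaves a family $D$ of more than $2N$ subsets of $[m]$.
We find an adjacent pair in $D$.

Consider the polynomial
\begin{equation*}
	F=\sum_{A\in D}c_A\prod_{i\in A}z_i
\end{equation*}
with unknown coefficients $c_A$.
For each $\varepsilon\in\{1,-1\}$, write $z_i=(z_i-\varepsilon)+\varepsilon$ and expand $F$ in the products $\prod_{i\in S}(z_i-\varepsilon)$, $S\subseteq[m]$.
Require that in both expansions all terms with $|S|<q$ vanish.
These are $2N$ homogeneous linear equations over $\mathbb{Z}$ in more than $2N$ unknowns, so they have a solution in integers $c_A$ with greatest common divisor $1$.
Fix $B\in D$ with $p\nmid c_B$.

Substitute $z_i=t^{-1}$ for $i\in B$ and $z_i=t$ for $i\notin B$, and multiply by $t^{|B|}$.
As $|B|-|A\cap B|+|A\setminus B|=|A\triangle B|$, this turns $F$ into
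\begin{equation*}
	f(t)=\sum_{A\in D}c_A\,t^{|A\triangle B|}.
\end{equation*}
Each factor $z_i-\varepsilon$ now vanishes at $t=\varepsilon$, and each surviving term of the expansion has at least $q$ such factors.
Hence $f$ has zeros of order at least $q$ at both $1$ and $-1$.
Since $\deg f<4q$, division by the monic polynomial $(t^2-1)^q$ gives a $g\in\mathbb{Z}[t]$ with $\deg g<2q$ and
\begin{equation}\label{factor}
	f(t)=(1-t^2)^q\,g(t)\equiv g(t)-t^{2q}g(t)\pmod p.
\end{equation}
Modulo $p$, the coefficient of $t^{2q}$ in $f$ is therefore $-g(0)=-f(0)=-c_B$, which is not zero.
So some $A\in D$ satisfies $|A\triangle B|=2q$. \qed

\section{Future Work}

The hypothesis on $q$ is essential only for the congruence in \eqref{factor}.
For every $q$, the argument produces an integer polynomial $f$ of degree less than $4q$ that is divisible by $(1-t^2)^q$.
When $q$ is not a prime power, this divisibility need not force a term $t^{2q}$, even if $f(0)=1$.
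For example, the coefficient of $t^{20}$ in
\begin{equation*}
	(1-t^2)^{10}\,(1-2t^{10}-11t^{16}+t^{18})
\end{equation*}
is $1+504-495-10=0$.
A solution of the case $n=24$ by semidefinite programming is reported in \cite{IT}, where $n=40$ is posed as the next case.
To our knowledge it remains open.

\begin{prob}
Can the polynomials $f$ belonging to different choices of $B$ be combined to prove $\alpha(\Omega_{40})=a_{40}$?
\end{prob}

\end{document}
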